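\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\renewcommand{\H}{\mathcal H}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\tC}{\tilde{\mathcal C}}
\newcommand{\tH}{\tilde{\mathcal H}}
\newcommand{\Om}{\Omega}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Exp}{\mathrm{exp}}

\title{Mirror extensions from intertwiners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of Xu's theorem on mirror extensions of local nets.
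If $\B$ and $\C$ both contain $\A$, we realize the mirror of $\A\subset\C$ on
the space of $\A$-intertwiners between their vacuum Hilbert spaces, with
$\B$ multiplying from the left and $\C$ from the right. The proof uses no
braiding, no $\alpha$-induction and no reconstruction of a net from a
Q-system. 2020 MSC: 81R15, 81T05, 46L37.
\end{abstract}

\section{Introduction}

Mirror extensions were introduced by F. Xu \cite{Xu1} as a source of rational
conformal field theories beyond cosets, orbifolds and simple current
extensions. Let $\A\subset\B$ be a normal cofinite inclusion of completely
rational nets, with coset $\tA$ (cf.\ Definition \ref{coset}). The vacuum
representation of $\B$ pairs certain representations $\lambda$ of $\A$ with
representations $(1,\lambda)$ of $\tA$. According to Th.~3.8 of \cite{Xu1},
if $\A$ has an irreducible extension $\C$ with spectrum
$\sum m_\lambda[\lambda]$ made of such $\lambda$, then $\tA$ has a completely
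rational irreducible extension $\tC$ with spectrum
$\sum m_\lambda[(1,\lambda)]$.

We prove this theorem (cf.\ Th.~\ref{main}) by writing $\tC$ down. Its Hilbert
space is
\[
\tH=\Hom_\A(\H_\C,\H_\B),
\]
and $\tC(I)$ consists of all maps of $\tH$ into itself of the form
\[
S\mapsto bSc,\qquad b\in\B(I),\ c\in\C(I).
\]
This net is local because $\B$ and $\C$ are local, and its spectrum is given
by Schur's lemma. Two points need an argument. The first is that $\tC(I)$ is
closed under adjoints, which follows from a one-line identity for a
Pimsner--Popa basis (Lemma \ref{adjoint}). The second is that the vacuum is
cyclic, which follows from the Pimsner--Popa inequality
(Prop.~\ref{key}).

The earlier proofs known to us share a different plan. In \cite{Xu1} the
extension $\C$ is encoded in a Q-system, which is moved to $\tA$ by
$\alpha$-induction. An identity between the two braidings shows that the new
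Q-system is commutative, and Th.~4.9 of \cite{LR} turns it into a net. A
concise account is in \S4.7 of \cite{BKLR1}. In its present form the argument
transports a commutative algebra along a braid-reversed tensor equivalence:
see Th.~3.6 of \cite{DNO} and Th.~2.13 of \cite{Xu2}, and
\cite{Lin,CKM,McR,DLRW} for vertex operator algebras. That last step is short,
but it rests on the braided category of representations, on the equivalence,
and on the reconstruction theorem. Our construction needs none of the three.

The closest precedent for our method is \cite{BKLR2}. There the intertwiners
between two finite index local extensions of one net are given a convolution
product, and the resulting finite dimensional commutative algebra is used to
classify phase boundaries. Our operators also compose by convolution (cf.\
Remark \ref{conv}). Here, however, $\A\subset\B$ has infinite index, and the
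intertwiners carry a whole net. The use of bounded vectors in
Prop.~\ref{key} is familiar from Connes fusion (cf.\ \cite{W,Gui}).
Lemma \ref{rehren} is due to Rehren \cite{Reh}.

In \S2 we state the standard results that we use. In \S3 we construct $\tC$
and prove the theorem. In \S4 we describe the basic example of \cite{Xu1} in
these terms.

\section{Preliminaries}

\subsection{Preliminaries on subfactors}\label{subf}

Let $N\subset M$ be an irreducible finite index inclusion of type III factors
on a separable Hilbert space, with conditional expectation $E$. Let $\Om$ be a
cyclic and separating unit vector for $M$ whose state is $E$-invariant, and
let $e$ be the Jones projection, $ec\Om=E(c)\Om$. We use two standard facts
(cf.\ \cite{PP}, and \cite{LR,ILP,L} for type III).
\begin{itemize}
\item There is $\kappa<\infty$ with $x^*x\le\kappa E(x^*x)$ for all $x\in M$
(the Pimsner--Popa inequality).
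\item There is $v\in M$ with $v^*ev=1$. We call such a $v$ a \emph{basis}.
\end{itemize}
For the second, the type III factor $M_1=\langle M,e\rangle$ contains an
isometry with range projection $e$, and this isometry has the form $ev$
because $eM_1=eM$.

Applying $v^*ev=1$ to $c\Om$, and then taking adjoints, we get
\begin{equation}\label{basis}
c=v^*E(vc)=E(cv^*)v,\qquad c\in M.
\end{equation}

\begin{lemma}\label{average}
If $y\in N'$, then $v^*yv$ lies in $M'$ and is the same for every basis $v$.
\end{lemma}
\begin{proof}
For bases $v,v_1$ and $c\in M$, equation (\ref{basis}) gives
\[
c\,v_1^*yv_1=v^*E(vcv_1^*)\,y\,v_1=v^*y\,E(vcv_1^*)v_1=v^*yv\,c.
\]
Take first $c=1$ and then $v_1=v$.
\end{proof}

\subsection{Local nets}\label{nets}

A \emph{M\"obius covariant net} $\B$ assigns to each interval $I\subset S^1$ a
von Neumann algebra $\B(I)$ on a separable Hilbert space $\H_\B$. It is
isotonic, local, and covariant under a strongly continuous unitary
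representation $U_\B$ of the M\"obius group whose rotation generator $L_0$ is
positive. It has an invariant unit vector $\Om$ which is cyclic for
$\bigvee_I\B(I)$. We write $\omega$ for the state of $\Om$, and $I'$ for the
interior of the complement of $I$.

The vector $\Om$ is cyclic and separating for each $\B(I)$, and Haag duality
$\B(I)'=\B(I')$ holds. The net is irreducible if and only if the $\B(I)$ are
factors, and these are then of type III unless they equal $\mathbb C$ (cf.\
\cite{GL} and \S3.1 of \cite{L}). As in \cite{Xu1}, the given nets are
irreducible and nontrivial.

A \emph{M\"obius subnet} $\A\subset\B$ is an isotonic, $U_\B$-covariant family
of von Neumann subalgebras $\A(I)\subset\B(I)$. The space
$\H_\A=\overline{\A(I)\Om}$ does not depend on $I$, and $\A$ restricts to an
irreducible net on it. There are $\omega$-preserving conditional expectations
$\B(I)\to\A(I)$, all implemented by the projection onto $\H_\A$ (Lemma 13 of
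\cite{L}). We identify $\A$ with its restriction to $\H_\A$ and call $\B$ an
\emph{extension} of $\A$. The extension is \emph{irreducible} if
$\A(I)'\cap\B(I)=\mathbb C$. Its \emph{spectrum} is the decomposition of
$\H_\B$ into irreducible representations of $\A$.

A net is \emph{completely rational} if it is split and strongly additive and
has finite $\mu$-index \cite{KLM}.\footnote{In \cite{Xu1} strong additivity is
treated as a consequence of the other two conditions, and it is used in
\S3.1 there. The hypotheses are therefore the same.} Strong additivity says
that $\A(J)=\A(J_1)\vee\A(J_2)$ whenever $J_1\cup J_2$ is $J$ with one point
removed. It has the following consequence.
\begin{itemize}
\item[(A)] A bounded operator between two representations of $\A$ which
intertwines $\A(I)$ and $\A(I')$ intertwines every $\A(J)$.
\end{itemize}
We also use the following results on a completely rational net $\A$.
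\begin{itemize}
\item[(B)] $\A$ has finitely many classes of irreducible representations, all
of finite index, and every separable representation is a direct sum of
irreducible ones \cite{KLM}.
\item[(C)] An irreducible extension of $\A$ has finite index (Prop.~2.3 of
\cite{KL}) and is completely rational \cite{KLM,L}.
\end{itemize}

\section{Mirror extensions}

\subsection{Coset construction}

Let $\B$ be completely rational, and let $\A\subset\B$ be a completely
rational M\"obius subnet.

\begin{definition}\label{coset}
The \emph{coset} of $\A\subset\B$ is $\tA(I)=\A(I)'\cap\B(I)$. Put
$\Q(I)=\tA(I)\vee\A(I)$. The subnet $\A$ is \emph{cofinite} if
$\Q(I)\subset\B(I)$ has finite index, and \emph{normal} if
$\tA(I)'\cap\B(I)=\A(I)$. By covariance neither condition depends on $I$.
\end{definition}

By (A), $\tA(I)$ commutes with every $\A(J)$, so $\tA$ is a M\"obius subnet.
The inclusion $\Q(I)\subset\B(I)$ is irreducible, since its relative commutant
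is the center of the factor $\tA(I)$. From now on $\A$ is cofinite and normal.
Then $\tA$ is completely rational by \cite{L}, where this is proved for the
coset of any cofinite subnet of a completely rational net.

By (B) we have a finite decomposition
\begin{equation}\label{branch}
\H_\B=\bigoplus_{\lambda\in\Exp}\K_\lambda\otimes\H_\lambda ,
\end{equation}
where $\Exp$ is the set of irreducible representations $\lambda$ of $\A$ that
occur in $\H_\B$. The coset acts on the multiplicity space $\K_\lambda$, and
this representation is denoted by $(1,\lambda)$.

The next lemma plays no part in the construction. It only shows that the sum
in Th.~\ref{main} is a decomposition into irreducibles. We include Rehren's
argument for completeness.

\begin{lemma}[\cite{Reh}]\label{rehren}
The $(1,\lambda)$, $\lambda\in\Exp$, are irreducible and mutually
inequivalent.
\end{lemma}
\begin{proof}
Realize irreducible representations $\sigma$ of $\tA$ and $\lambda$ of $\A$ as
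endomorphisms localized in $I$. By (A) their intertwiners can be computed in
$I$. Let $j$ be the inclusion of $\Q(I)\cong\tA(I)\otimes\A(I)$ in $\B(I)$.
The representation of $\Q$ on $\H_\B$ is given by the dual canonical
endomorphism $\bar\jmath j$ (cf.\ \cite{LR,L}). Writing
$\langle\cdot,\cdot\rangle$ for $\dim\Hom$, Frobenius reciprocity shows that
the multiplicity of $\sigma$ in $(1,\lambda)$ is
\[
\langle\sigma\otimes\lambda,\bar\jmath j\rangle
=\langle j(\sigma\otimes\lambda),j\rangle
=\langle j(\sigma\otimes1),j(1\otimes\bar\lambda)\rangle .
\]
An intertwiner between $j(\sigma\otimes1)$ and $j(\sigma'\otimes1)$ commutes
with $\A(I)$, so it lies in $\tA(I)$. Hence the $j(\sigma\otimes1)$ are
irreducible and mutually inequivalent. By normality the same holds for the
$j(1\otimes\bar\lambda)$. So the matrix of multiplicities has entries $0$ and
$1$, with at most one $1$ in each row and each column.
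\end{proof}

\subsection{The space of intertwiners}

Let $\A\subset\C$ be an irreducible M\"obius extension. By (C) it has finite
index, so \S\ref{subf} applies to $\A(I)\subset\C(I)$. We write $E$ for the
expectation, and $e$ for the projection of $\H_\C$ onto $\H_\A$. An element
$a\in\A(I)$ acts on both $\H_\B$ and $\H_\C$, and we use the same letter for
the two operators. Put
\[
\tH=\{S\in B(\H_\C,\H_\B):\ Sa=aS\ \text{ for all } a\in\A(J)
\text{ and all } J\}.
\]
Let $\iota\in\tH$ be the partial isometry which identifies the two copies of
$\H_\A$. Thus $\iota^*\iota=e$, and $\iota c\Om=E(c)\Om$ for $c\in\C(I)$. It
will be the vacuum vector. Inner products are linear in the second variable.

\begin{lemma}\label{hilbert}
Let $v\in\C(I)$ be a basis.
\begin{enumerate}
\item[(1)] For $R,S\in\tH$, the operator $(R,S):=v^*R^*Sv$ is a scalar which
depends neither on $v$ nor on $I$.
\item[(2)] With this inner product $\tH$ is a separable Hilbert space. Its
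norm $\|\cdot\|_2$ is equivalent to the operator norm, and for finite sums
with $S_k\in\tH$, $\xi_k\in\H_\C$,
\begin{equation}\label{ev}
\Big\|\sum S_k\xi_k\Big\|\le\|v\|\,
\Big\|\sum S_k\otimes\xi_k\Big\|_{\tH\otimes\H_\C}.
\end{equation}
\item[(3)] Left multiplication is a representation of $\tA$ on $\tH$. For
$\tilde a_k\in\tA(J)$ and $a_k\in\A(J)$,
\begin{equation}\label{product}
\Big\|\sum \tilde a_k\iota\otimes a_k\Om\Big\|_{\tH\otimes\H_\C}
=\Big\|\sum\tilde a_ka_k\Om\Big\| .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The operator $R^*S$ commutes with $\A$. By Lemma \ref{average},
$v^*R^*Sv$ is independent of $v$ and lies in $\C(I)'=\C(I')$. It commutes with
$\A(I')$, so it is a scalar. A basis for $I$ is a basis for every larger
interval, and any two intervals are joined by a chain of inclusions. Hence the
scalar is independent of $I$.

(2) By (1), $\|\sum S_kv\xi_k\|=\|\sum S_k\otimes\xi_k\|$. By (\ref{basis}),
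$S=SE(v^*)v=E(v^*)Sv$. These two facts give (\ref{ev}), and in particular
$\|S\|\le\|v\|\,\|S\|_2$. Conversely $\|S\|_2=\|Sv\Om\|\le\|v\|\,\|S\|$. The
space $\tH$ is closed in the operator norm, so it is complete, and
$S\mapsto Sv\Om$ embeds it isometrically in $\H_\B$.

(3) This embedding carries left multiplication by $\tA(J)$ to the given action
on $\H_\B$, so left multiplication is a normal $*$-representation. For
$\tilde a\in\tA(J)$, the operator $\iota^*\tilde a\iota$ commutes with $\A$
and is supported on the irreducible space $\H_\A$. Hence
$\iota^*\tilde a\iota=\omega(\tilde a)e$ and
$(\iota,\tilde a\iota)=\omega(\tilde a)$. The square of either side of
(\ref{product}) is therefore
$\sum_{k,l}\omega(\tilde a_k^*\tilde a_l)\,\omega(a_k^*a_l)$.
\end{proof}

\begin{lemma}\label{mobius}
The formula $\tilde U(g)S=U_\B(g)SU_\C(g)^*$ defines a strongly continuous
unitary representation of the M\"obius group on $\tH$. It fixes $\iota$ and
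has positive energy.
\end{lemma}
\begin{proof}
Both $U_\B$ and $U_\C$ implement the M\"obius action on $\A$ and restrict to
$U_\A$. So $\tilde U(g)$ preserves $\tH$ and fixes $\iota$. If $v$ is a basis
for $I$, then $U_\C(g)vU_\C(g)^*$ is a basis for $gI$, so $\tilde U(g)$ is
unitary by Lemma \ref{hilbert}(1). The matrix coefficients
$(Rv\Om,U_\B(g)SU_\C(g)^*v\Om)$ are continuous in $g$.

The rotation group is compact, so its generator $\tilde L_0$ on $\tH$ is
diagonalizable. An eigenvector $S\neq0$ with eigenvalue $n$ shifts the energy
by $n$ as a map from $\H_\C$ to $\H_\B$. Fix $k$ and a vector $\xi\in\H_\C$ of
energy at most $k$ with $\|v\Om-\xi\|<\|v\|^{-1}$. Then
$\|S(v\Om-\xi)\|<\|S\|_2=\|Sv\Om\|$, so $S\xi\ne0$, and hence $n\ge-k$.

It remains to recall why a lower bound implies positivity. On smooth vectors
$2\tilde L_0=P+K$, where $P$ and $K$ generate the translations and the special
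conformal transformations. Conjugation by dilations gives
$sP+s^{-1}K\ge-2k$ for all $s>0$. Thus $P,K\ge0$ and $\tilde L_0\ge0$.
\end{proof}

\subsection{The mirror net}

\begin{definition}\label{mirror}
$\tC(I)$ is the set of all maps $\tH\to\tH$ which have the form
$S\mapsto bSc$ for some $b\in\B(I)$ and $c\in\C(I)$.
\end{definition}

These maps are bounded by Lemma \ref{hilbert}(2), and $\tC(I)$ contains
$\tA(I)$. The family $\tC$ is isotonic and $\tilde U$-covariant. It is also
local, since for disjoint intervals
\[
b_1(b_2Sc_2)c_1=b_2(b_1Sc_1)c_2 .
\]

Fix $I$ and a basis $v\in\C(I)$. By a \emph{bimodule map} we mean a linear map
$\phi:\C(I)\to\B(I)$ with $\phi(a_1ca_2)=a_1\phi(c)a_2$ for
$a_1,a_2\in\A(I)$. If $\phi$ is a bimodule map, so is
$\phi^\#(c):=\phi(c^*)^*$. Put
\[
L_\phi S=\phi(v^*)Sv,\qquad S\in\tH .
\]

\begin{lemma}\label{adjoint}
$L_\phi\in\tC(I)$, and $L_\phi^*=L_{\phi^\#}$.
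\end{lemma}
\begin{proof}
For $c\in\C(I)$, two applications of (\ref{basis}) give
\begin{equation}\label{slide}
(L_\phi S)\,c=\phi(v^*)S\,E(vcv^*)v=\phi\big(v^*E(vcv^*)\big)Sv=\phi(cv^*)Sv .
\end{equation}
Taking $c\in\A(I)$, we see that $L_\phi S$ intertwines $\A(I)$. It intertwines
$\A(I')$ by locality, so $L_\phi S\in\tH$ by (A). Taking $c=v$, we get
\[
(R,L_\phi S)=v^*R^*\phi(vv^*)Sv .
\]
Since $\phi^\#(vv^*)=\phi(vv^*)^*$, this is the complex conjugate of
$(S,L_{\phi^\#}R)$.
\end{proof}

\begin{proposition}\label{key}
$\tC(I)=\{L_\phi:\phi\text{ a bimodule map}\}=\tC(I')'$. This is a von Neumann
algebra, and $\iota$ is cyclic for it.
\end{proposition}
\begin{proof}
Let $Z\in B(\tH)$ commute with $\tA(I')$, and put $T=Z\iota$. We claim that
$T=L_\phi\iota$ for some bimodule map $\phi$.

Fix $c\in\C(I)$ and put $\xi=Tc\Om$. Let $q=\sum\tilde a_ka_k$ be a finite sum
with $\tilde a_k\in\tA(I')$ and $a_k\in\A(I')$. Then
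$q\xi=\sum Z(\tilde a_k\iota)\,ca_k\Om$, so (\ref{ev}) and (\ref{product})
give
\[
\|q\xi\|\le C\|q\Om\|,\qquad C=\|v\|\,\|Z\|\,\|c\| .
\]
By strong density this holds for all $q\in\Q(I')$. Let $F:\B(I')\to\Q(I')$ be
the $\omega$-preserving expectation, which has finite index by cofiniteness.
For $x\in\B(I')$, the Pimsner--Popa inequality and the choice
$q=F(x^*x)^{1/2}$ give
\[
\|x\xi\|^2\le\kappa\|q\xi\|^2\le\kappa C^2\|q\Om\|^2=\kappa C^2\|x\Om\|^2 .
\]
So $x\Om\mapsto x\xi$ extends to a bounded operator commuting with $\B(I')$.
By Haag duality it lies in $\B(I)$. Call it $\phi(c)$.

For $a'\in\A(I')$ we have $\phi(c)a'\Om=a'Tc\Om=Tca'\Om$. These vectors
$a'\Om$ are dense in $\H_\A$, so
\[
\phi(c)\,\iota=Tce .
\]
Consequently $\phi(a_1ca_2)\Om=a_1Tca_2\Om=a_1\phi(c)a_2\Om$ for
$a_1,a_2\in\A(I)$. As $\Om$ is separating, $\phi$ is a bimodule map. Moreover
$L_\phi\iota=\phi(v^*)\iota v=Tv^*ev=T$, which proves the claim.

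The vector $\iota$ is separating for $\tA(I')$, because
$\|\tilde a\iota\|_2=\|\tilde a\Om\|$. It is therefore cyclic for the
commutant of $\tA(I')$. By the claim, the vectors $L_\phi\iota$ are dense in
$\tH$. The same holds for the interval $I'$, so $\tC(I')\iota$ is dense too.

Now let $Z\in\tC(I')'$. By the claim, $(Z-L_\phi)\iota=0$ for some $\phi$. The
operator $Z-L_\phi$ commutes with $\tC(I')$, so it is zero. Hence
\[
\tC(I')'\subset\{L_\phi\}\subset\tC(I)\subset\tC(I')',
\]
and the three sets coincide. The first is a weakly closed unital algebra, and
the second is closed under adjoints.
\end{proof}

\begin{theorem}\label{main}
Let $\B$ be completely rational, and let $\A\subset\B$ be a completely
rational M\"obius subnet which is cofinite and normal. Let $\A\subset\C$ be an
irreducible M\"obius extension with spectrum $\sum_\lambda m_\lambda[\lambda]$.
Then $\tC$ is an irreducible M\"obius extension of $\tA$ with spectrum
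\[
\sum_{\lambda\in\Exp}m_\lambda[(1,\lambda)],
\]
and $\tC$ is completely rational.
\end{theorem}
\begin{proof}
By Lemma \ref{mobius} and Prop.~\ref{key}, $\tC$ is a M\"obius covariant net
with vacuum $\iota$. It contains $\tA$ as a M\"obius subnet, and the isometry
$\tilde a\Om\mapsto\tilde a\iota$ identifies the vacuum representation of
$\tA$ with the one generated by $\iota$.

Suppose that $L_\phi\in\tC(I)$ commutes with $\tA(I)$. For $\tilde a\in\tA(I)$
and $c\in\C(I)$, apply both sides of
$L_\phi(\tilde a\iota)=\tilde aL_\phi\iota$ to $c\Om$. Since
$\phi(v^*)E(vc)=\phi(c)$, the result is
$\phi(c)\tilde a\Om=\tilde a\phi(c)\Om$. So $\phi(c)$ commutes with $\tA(I)$,
and $\phi(c)\in\A(I)$ by normality. Therefore $L_\phi S=Sc_0$ with
$c_0=\phi(v^*)v\in\C(I)$. For $a\in\A(I)$ we have, as in (\ref{slide}),
\[
c_0a=\phi(v^*)E(vav^*)v=\phi(av^*)v=ac_0 ,
\]
so $c_0$ is a scalar. Thus $\tA(I)'\cap\tC(I)=\mathbb C$. In particular
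$\tC(I)$ is a factor, and the net $\tC$ is irreducible.

By (\ref{branch}) and Schur's lemma, every $\A$-intertwiner
$\H_\lambda\to\H_\B$ is of the form $\xi\mapsto\eta\otimes\xi$ for a unique
$\eta\in\K_\lambda$ if $\lambda\in\Exp$, and is zero otherwise. Restricting
$S\in\tH$ to the finitely many summands of
$\H_\C=\bigoplus\H_\lambda^{\oplus m_\lambda}$, we obtain a bounded invertible
$\tA$-intertwiner
\[
\tH\longrightarrow\bigoplus_{\lambda\in\Exp}\K_\lambda^{\oplus m_\lambda}.
\]
Its polar part is a unitary equivalence, and this gives the spectrum. Finally,
$\tC$ is completely rational by (C) applied to $\tA$.
\end{proof}

\begin{remark}
Th.~3.8 of \cite{Xu1} is the case where $m_\lambda=0$ for $\lambda\notin\Exp$.
We do not need this assumption, since $\tH$ does not see the other summands of
$\H_\C$. That theorem asserts the existence of an extension with the given
spectrum, so we have not compared the Q-system of $\tC$ with the one used in
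\cite{Xu1}.
\end{remark}

\begin{remark}\label{conv}
By (\ref{slide}), $L_\phi L_\psi=L_{\phi*\psi}$, where
$(\phi*\psi)(c)=\phi(v^*)\psi(vc)$. So $\tC(I)$ is the algebra of bimodule
maps $\C(I)\to\B(I)$ under convolution. This is the analogue of the product on
intertwiners in \cite{BKLR2}.
\end{remark}

\section{Applications}

All the extensions found in \S4 of \cite{Xu1} come from the theorem just
proved, so Definition \ref{mirror} gives an explicit net with each of those
spectra. For the first of them take
\[
\A=\A_{SU(2)_{10}},\qquad \B=\A_{SU(20)_1},\qquad \C=\A_{Spin(5)_1}.
\]
As shown there, $\A\subset\B$ is normal and cofinite with coset
$\A_{SU(10)_2}$, and $\H_\C$ is the sum of the spin $0$ and spin $3$
representations of $\A$. In (\ref{branch}) these are paired with
$L(2\Lambda_0)$ and $L(\Lambda_3+\Lambda_7)$. Thus Xu's spectrum for
$SU(10)_2$ is realized on
\[
\Hom_\A(\H_\C,\H_\B)\cong L(2\Lambda_0)\oplus L(\Lambda_3+\Lambda_7),
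\]
and the local operators are the maps $S\mapsto bSc$ preserving this space,
with $b$ a local operator of $SU(20)_1$ and $c$ one of $Spin(5)_1$.

\end{document}
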